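\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spann}{span}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Ranks of Extreme PPT States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the extreme points of the set of states on $\bbC^m\otimes\bbC^n$ with positive partial transpose. Leinaas, Myrheim and Ovrum showed that the rank $p$ of such a state and the rank $q$ of its partial transpose satisfy $p^2+q^2\le m^2n^2+1$. We show that this bound is asymptotically sharp along the whole circular arc: for an absolute constant $C$, every pair with $p,q\ge C(m+n)$ and $\sqrt{p^2+q^2}\le mn-C(m+n)$ occurs. We also show that the largest rank of an extreme point is $mn-\Theta((m+n)^2/mn)$ for $m,n\ge200$. The main tool is a degeneration inside an irreducible variety of complex matrices with the two prescribed ranks.
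\end{abstract}

\maketitle

\section{Introduction}

A \emph{state} on $\bbC^m\otimes\bbC^n$ is a positive semidefinite matrix $\rho$ of size $N=mn$ and trace one. It is a \emph{PPT state} if its partial transpose $\rho^\Gamma$ is also positive semidefinite. The PPT states form a spectrahedron which is the standard outer approximation of the set of separable states \cite{Per96}. We call its extreme points \emph{extreme PPT states}. Those of rank one are the pure product states. All others are bound entangled \cite{HHH98}, and they account for the whole difference between the two convex sets. We are interested in which pairs $(\rk\rho,\rk\rho^\Gamma)$, called \emph{biranks}, occur for extreme PPT states.

Two general restrictions are classical. Suppose that $m\le n$, and let $(p,q)$ be the birank of an extreme PPT state. Since $\Gamma$ preserves extreme PPT states, we may assume that $q\le p$. Leinaas, Myrheim and Ovrum \cite{LMO07} showed that
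\begin{equation}\label{eq:circle}
p^2+q^2\le N^2+1,
\end{equation}
which is an instance of Pataki's bound for extreme points of spectrahedra \cite{Pat98}. Next, the rank of a PPT state is at least as large as each of its two local ranks \cite[Theorem 1]{HSTT03}. The states $\rho$ and $\rho^\Gamma$ have the same local ranks, and $p$ is at most their product. Therefore
\begin{equation}\label{eq:local}
q\ge\max\{\sqrt p,\;p/m\}.
\end{equation}

The evidence that \eqref{eq:circle} is sharp has been numerical. The searches in \cite{LMO07}, for systems up to $5\times5$, ended at biranks which are maximal subject to \eqref{eq:circle}. For $N$ up to about $20$, Leinaas, Myrheim and Sollid \cite{LMS10} found extreme states for essentially all biranks between a lower limit and the arc \eqref{eq:circle}. In arbitrary dimensions, Chen and \DJ okovi\'c \cite{CD13} took up the problem of deciding which ranks occur. They constructed extreme states of rank $m+n-2$ for all $m,n\ge3$, and they excluded rank $N-1$. States of very large rank are known in the larger class of edge states \cite{CKK20}, but we know of no earlier construction of extreme PPT states whose rank is a fixed proportion of $N$ as $m,n\to\infty$. Our main result is that \eqref{eq:circle} and \eqref{eq:local} are the only restrictions, up to a lower order term in the first and a constant factor in the second.

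\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. If $m\le n$ and $q\le p$ are positive integers with
\[
\sqrt{p^2+q^2}\le mn-C(m+n)\qquad\text{and}\qquad q\ge C\max\{\sqrt p,\;p/m\},
\]
then there is an extreme PPT state on $\bbC^m\otimes\bbC^n$ of birank $(p,q)$.
\end{theorem}

Given the first condition, the second holds whenever $q\ge C(m+n)$. So, as $m,n\to\infty$, the biranks of extreme PPT states divided by $N$ fill out the quarter of the unit disc. For instance, the largest $r$ for which $(r,r)$ occurs is $N/\sqrt2+O(m+n)$. At the ends of the arc we obtain a finer statement.

\begin{theorem}\label{thm:maxrank}
Let $m,n\ge200$, and let $mn-k_{\min}$ be the largest rank of an extreme PPT state on $\bbC^m\otimes\bbC^n$. Then
\[
\frac1{48}\cdot\frac{(m+n)^2}{mn}\le k_{\min}\le 83\cdot\frac{(m+n)^2}{mn}.
\]
\end{theorem}

In particular, there are extreme PPT states on $\bbC^n\otimes\bbC^n$ whose corank is bounded independently of $n$.

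We expect that the term $C(m+n)$ in Theorem \ref{thm:main} can be replaced by a constant when $m$ and $n$ are large. Our proof rounds once in each of $n-1$ blocks, and it does not decide the pairs closest to the arc. It also gives no information when $m$ is small, for example on $\bbC^2\otimes\bbC^n$.

\subsection{Outline of the paper}
Write each row of $\rho$ as an $m\times n$ matrix $\rho_{bi}$, where $1\le b\le n$ and $1\le i\le m$. Then $\rk\rho$ is the dimension of the span of the $\rho_{bi}$, while $\rk\rho^\Gamma$ is the rank of the block matrix $(\rho_{bi})$. A matrix of birank $(p,q)$ is thus given by a factorization
\[
\rho_{bi}=X_bY_i,\qquad X_b\in\bbC^{m\times q},\quad Y_i\in\bbC^{q\times n},
\]
whose $N$ products span a space of codimension $k=N-p$. A PPT state is extreme if the only matrices $G$ for which the products $X_bGY_i$ lie in this span, and satisfy the linear relations among the $X_bY_i$, are the scalars. This condition makes sense for all complex matrices, and we call it \emph{rigidity}.

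In Section \ref{sec:rigid} we remove positivity from the problem. The matrices of birank $(p,q)$ which satisfy a transversality condition form a smooth irreducible variety. We find a separable state on this variety. It follows that a single rigid complex matrix on it gives extreme PPT states arbitrarily close to that separable state. Blekherman and Sinn \cite{BS17} used the Zariski density of extreme rays in irreducible rank loci in a similar way for Hankel spectrahedra of ternary forms.

In Section \ref{sec:split} we construct the rigid matrix. We let $X_1,\dots,X_{n-1}$ occupy disjoint sets of columns, so that the equations for $G$ decouple into $n-1$ systems. Each system is solved by its own specialization of the $Y_i$, and together they force $G$ to be scalar on each of the $n-1$ blocks. The last factor $X_n$ then forces these scalars to agree. Splitting a maximal rank problem by specializing into blocks is a familiar method for secant varieties; see \cite{AOP09}.

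In Section \ref{sec:count} we choose the sizes of the blocks. We use two kinds of blocks, in a proportion for which the main inequality required by each kind reduces, up to rounding, to $p^2+q^2\le N^2$. We deduce the two theorems in Section \ref{sec:proof}.

\subsection{Notation and Conventions}
We write $[r]=\{1,\dots,r\}$ and fix
\[
N=mn,\qquad h=m+n,\qquad k=N-p,\qquad M=\bbC^{m\times n}.
\]
For a space $U\subseteq\bbC^m$ of column vectors and a space $W\subseteq\bbC^n$ of row vectors, $U\otimes W\subseteq M$ is the span of the products $xy$ with $x\in U$ and $y\in W$.

The rows and columns of an $N\times N$ matrix $\rho$ are indexed by $[m]\times[n]$. We define $\rho^\Gamma$ and the matrices $\rho_{bi}\in M$ by
\[
(\rho_{bi})_{ja}=\rho_{(i,b),(j,a)}=(\rho^\Gamma)_{(j,b),(i,a)}.
\]
Thus the $\rho_{bi}$ are the rows of $\rho$, and the block matrix $(\rho_{bi})_{b\in[n],\,i\in[m]}$ is $\rho^\Gamma$ up to the order of its rows. The \emph{local ranks} of a state are the ranks of its two partial traces. They are \emph{full} if they equal $m$ and $n$.

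Open sets are Zariski open. A property holds at a \emph{generic} point of an irreducible variety if it holds on a nonempty open subset.

\section{Extreme States to Rigid Matrices}\label{sec:rigid}

In this section we reduce the construction of extreme PPT states to a problem about complex matrices, stated in Proposition \ref{prop:transfer}.

For a nonzero complex $N\times N$ matrix $\rho$, let $V(\rho)$ be the space of matrices $\sigma$ such that the row and column spaces of $\sigma$ lie in those of $\rho$, and the row and column spaces of $\sigma^\Gamma$ lie in those of $\rho^\Gamma$. We call $\rho$ \emph{rigid} if $V(\rho)=\bbC\rho$. We need one direction of the known extremality criterion.

\begin{lemma}[\cite{LMO07,AGKL10}]\label{lem:criterion}
A rigid PPT state is extreme.
\end{lemma}

\begin{proof}
Suppose that $\rho=(\sigma+\sigma')/2$ for PPT states $\sigma$ and $\sigma'$. Then $\ker\rho\subseteq\ker\sigma$ and $\ker\rho^\Gamma\subseteq\ker\sigma^\Gamma$. All these matrices are Hermitian, so $\sigma\in V(\rho)$. Comparing traces gives $\sigma=\rho$.
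\end{proof}

Let $\cS$ be the variety of complex $N\times N$ matrices with $\rk\rho=p$ and $\rk\rho^\Gamma=q$. On $\cS$, the space $V(\rho)$ is the intersection of the fibers of two subbundles of a trivial bundle. Hence the rigid matrices form an open subset of $\cS$.

A \emph{presentation} of $\rho\in\cS$ is a triple $(\kappa,X,Y)$ of the following form. The linear map $\kappa\colon M\to\bbC^k$ has kernel $\spann\{\rho_{bi}\}$. The matrix $X$ is a block column of matrices $X_1,\dots,X_n\in\bbC^{m\times q}$, the matrix $Y$ is a block row of matrices $Y_1,\dots,Y_m\in\bbC^{q\times n}$, and $\rho_{bi}=X_bY_i$. Presentations exist and are unique up to changes of basis in $\bbC^k$ and $\bbC^q$.

\begin{lemma}\label{lem:G}
Let $(\kappa,X,Y)$ be a presentation of $\rho\in\cS$, and let $\sigma\in V(\rho)$. Then $\sigma_{bi}=X_bGY_i$ for some $G\in\bbC^{q\times q}$. Moreover, $\kappa(X_bGY_i)=0$ for all $b$ and $i$, and every linear relation among the $X_bY_i$ also holds among the $X_bGY_i$.
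\end{lemma}

\begin{proof}
The first statement expresses the two conditions on $\sigma^\Gamma$. The other two statements express the conditions on the row space and on the column space of $\sigma$.
\end{proof}

For any $\kappa$ and $Y$, consider the linear map
\[
\Phi_{\kappa,Y}\colon\bbC^{m\times q}\to(\bbC^k)^m,\qquad Z\mapsto\bigl(\kappa(ZY_1),\dots,\kappa(ZY_m)\bigr).
\]
Let $\cS^\circ\subseteq\cS$ be the open set of matrices for which $\Phi_{\kappa,Y}$ is surjective. This condition does not depend on the presentation.

\begin{lemma}\label{lem:irreducible}
If $\cS^\circ$ is nonempty, then it is smooth and irreducible.
\end{lemma}

\begin{proof}
Let $E=\ker\kappa$, and let $E'$ be the row space of $Y$. The pairs $(E,E')$ for which $\Phi_{\kappa,Y}$ is surjective form an open subset of a product of two Grassmannians. Given such a pair, consider the matrices $\rho$ such that all $\rho_{bi}$ lie in $E$ and all rows of $\rho^\Gamma$ lie in $E'$. They correspond to the choices of $X_1,\dots,X_n\in\ker\Phi_{\kappa,Y}$, so they form a vector space of dimension $nm(q-k)$. These spaces are the fibers of a vector bundle, and $\rho\mapsto(E,E',\rho)$ identifies $\cS^\circ$ with an open subset of its total space.
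\end{proof}

Next we find a positive point of $\cS^\circ$. We use product vectors on a rational normal curve, a standard source of examples in this subject; compare \cite{CD12}.

\begin{lemma}\label{lem:base}
If $m\ge2$, $k\geq 0$ and $k+3m+n\le q\le N$, then $\cS^\circ$ contains a PPT state with full local ranks.
\end{lemma}

\begin{proof}
We first show that for $n'\ge1$ and $0\le k'\le(m-1)(n'-1)$ there is a separable state $\tau$ on $\bbC^m\otimes\bbC^{n'}$ of corank $k'$ such that $\tau^\Gamma$ is positive definite. The vectors
\[
(1,z,\dots,z^{m-1})\otimes(1,z,\dots,z^{n'-1}),\qquad z\in\bbC,
\]
span a space of dimension $m+n'-1$, hence of codimension $(m-1)(n'-1)$. After conjugation of the first factor they span the whole space, because the functions $\bar z^iz^a$ are linearly independent. Choose finitely many of these vectors which attain both spans. Add further product vectors, one at a time, until the first span has codimension $k'$. The normalized sum of the projections onto the chosen vectors is the required state.

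Now set $n_1=\lceil k/(m-1)\rceil+1$ and $n_2=n-n_1$. Then $(m-1)(n_1-1)\ge k$ and
\[
(m-1)(n_2-1)\ge(m-1)(n-3)-k\ge N-q.
\]
Take states $\tau_1$ on $\bbC^m\otimes\bbC^{n_1}$ and $\tau_2$ on $\bbC^m\otimes\bbC^{n_2}$ as above, of coranks $k$ and $N-q$. Then $\rho_0=\frac12(\tau_1\oplus\tau_2^\Gamma)$ is a PPT state of birank $(p,q)$ with full local ranks.

Let $(\kappa,X,Y)$ be a presentation of $\rho_0$. Write $M=M_1\oplus M_2$, where $M_1$ and $M_2$ consist of the matrices supported on the first $n_1$ and the last $n_2$ columns. Since $\tau_2^\Gamma$ is invertible, $M_2\subseteq\ker\kappa$, and so $\kappa(M_1)=\bbC^k$. Since $\tau_1^\Gamma$ is invertible, every tuple in $M_1^m$ has the form $(ZY_1,\dots,ZY_m)$. Hence $\Phi_{\kappa,Y}$ is surjective.
\end{proof}

\begin{proposition}\label{prop:transfer}
Under the hypotheses of Lemma \ref{lem:base}, suppose that $\cS^\circ$ contains a rigid matrix. Then there is an extreme PPT state of birank $(p,q)$ with full local ranks.
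\end{proposition}

\begin{proof}
By Lemma \ref{lem:irreducible}, the nonrigid matrices form a subvariety of $\cS^\circ$ of smaller dimension. Let $\rho_0$ be the state from Lemma \ref{lem:base}. The antiholomorphic involution $\rho\mapsto\rho^*$ preserves $\cS$ and fixes the smooth point $\rho_0$. Near $\rho_0$, the Hermitian matrices in $\cS$ therefore form a totally real submanifold whose real dimension is $\dim_\bbC\cS^\circ$. No neighborhood of $\rho_0$ in this submanifold lies in a complex subvariety of smaller dimension. So there are rigid Hermitian matrices $\rho\in\cS^\circ$ arbitrarily close to $\rho_0$.

If $\rho$ is close enough to $\rho_0$, then $\rho$ has $p$ positive eigenvalues and $\rho^\Gamma$ has $q$ positive eigenvalues. Since the ranks are $p$ and $q$, both matrices are positive semidefinite. The partial traces remain positive definite. We normalize the trace and apply Lemma \ref{lem:criterion}.
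\end{proof}

\section{Splitting the Factorization}\label{sec:split}

In this section we construct rigid matrices from the following numerical data.

\begin{definition}\label{def:admissible}
Let $m,n\ge24$. The pair $(p,q)$ is \emph{admissible} if there are integers $d_b,e_b,t_b$, for $b\in[n-1]$, such that:
\begin{enumerate}
\item[(A1)] $\sum_bd_b=q$, and $k+6h\le d_bn$ and $d_b\le m-1$ for all $b$;
\item[(A2)] $t_b\ge4$, $\;d_bt_b\le k$, and $e_bn+(m-e_b-1)t_b\ge q$ for all $b$;
\item[(A3)] $0\le e_b\le2m/3$ for all $b$, and either (i) all $e_b$ are zero, or (ii) $m+\sum_be_b=k$ and $k\ge n$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:admissible}
Every admissible pair is the birank of an extreme PPT state with full local ranks.
\end{proposition}

\begin{example}
For $m=n\ge169$, take $d_b=t_b=13$ and $e_b=0$ for all $b$. This gives extreme PPT states on $\bbC^n\otimes\bbC^n$ of birank $(n^2-169,\,13n-13)$.

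For $m=n=1000$, take $(d_b,e_b,t_b)=(999,600,301)$ for $500$ values of $b$, and $(420,0,710)$ for the other $499$. This gives the birank $(699000,709080)$, for which $\sqrt{p^2+q^2}>0.995N$.
\end{example}

We fix admissible data for the rest of the section. Conditions (A1) and (A2) imply
\begin{equation}\label{eq:consequences}
k+6h<N,\qquad d_b\ge6,\qquad t_b\le n-6,\qquad k+5m+6n\le q\le(m-1)(n-1).
\end{equation}
For the lower bound on $q$, note that $q\ge(k+6h)(1-1/n)\ge k+6h-m$. In particular, the hypotheses of Lemma \ref{lem:base} hold.

Divide $[q]$ into consecutive intervals $Q_1,\dots,Q_{n-1}$ of lengths $d_1,\dots,d_{n-1}$. Let $\Pi_b\in\bbC^{q\times q}$ be the coordinate projection onto $Q_b$. We define a variety $\cP$ whose points consist of
\begin{itemize}
\item matrices $X_b=X_b\Pi_b\in\bbC^{m\times q}$ of rank $d_b$, with column spaces $U_b$, for $b\in[n-1]$;
\item subspaces $\Lambda_b\subseteq\bbC^m$ of dimension $e_b$, for $b\in[n-1]$;
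\item a linear map $\kappa\colon M\to\bbC^k$ with $\kappa(U_b\otimes\bbC^n)=\bbC^k$ for all $b$;
\item matrices $Y_1,\dots,Y_m\in\bbC^{q\times n}$ such that, for all $b\in[n-1]$,
\begin{equation}\label{eq:P}
\kappa(X_bY_i)=0\quad(i\in[m]),\qquad\sum_i\lambda_iX_bY_i=0\quad(\lambda\in\Lambda_b).
\end{equation}
\end{itemize}
Multiplication by $X_b$ identifies the possible matrices $\Pi_bY_i$ with $U_b\otimes\bbC^n$. So, once the first three items are fixed, the solutions $Y$ of \eqref{eq:P} form a vector space of dimension $\sum_b(m-e_b)(d_bn-k)$. Hence $\cP$ is a vector bundle over an open subset of an irreducible variety, and it is irreducible. This lets us verify each of finitely many open conditions at a different point of $\cP$.

We use the following recipe to produce points. Choose generic column vectors $x_c\in\bbC^m$ and row vectors $y_c\in\bbC^n$ for $c\in[q]$. Let $X_b$ have columns $x_c$ for $c\in Q_b$, and zero columns otherwise. Given disjoint intervals $J_i\subseteq[q]$ of length at most $n$, let $Y_i$ have rows $y_c$ for $c\in J_i$, and zero rows otherwise. The vectors $y_c$ with $c\in J_i$ are a basis of a subspace $W_i\subseteq\bbC^n$. A \emph{piece} is a nonempty set $\pi=Q_b\cap J_i$, and we put
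\[
f_\pi=\sum_{c\in\pi}x_cy_c=X_bY_i.
\]
Let $F\subseteq M$ be a subspace of dimension at most $2h$ which contains all the products $X_bY_i$, and let $\kappa$ be generic among the linear maps which vanish on $F$. For any finitely many subspaces $T\subseteq M$ chosen before $\kappa$, we have
\begin{equation}\label{eq:generic}
T\cap\ker\kappa=T\cap F\ \text{ if }\dim T\le k,\qquad\kappa(T)=\bbC^k\ \text{ if }\dim T\ge k+2h.
\end{equation}
In particular, $\kappa(U_b\otimes\bbC^n)=\bbC^k$ by (A1).

In both uses of the recipe, the $J_i$ are consecutive, and all nonempty ones except possibly the last have length at least $4$. Then $Q_b$ meets at most
\[
d_b/4+2\le m/3\le m-e_b
\]
of them. So $X_bY_i=0$ for at least $e_b$ indices $i$, and we take $\Lambda_b$ to be spanned by $e_b$ of the corresponding unit vectors. This gives a point of $\cP$.

We first treat the equations which come from a single block.

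\begin{lemma}\label{lem:block}
Fix $b\in[n-1]$. At a generic point of $\cP$, every matrix $Z\in\bbC^{m\times q}$ with columns in $U_b$ which satisfies
\begin{equation}\label{eq:block}
\kappa(ZY_i)=0\quad(i\in[m]),\qquad\sum_i\lambda_iZY_i=0\quad(\lambda\in\Lambda_b)
\end{equation}
is a scalar multiple of $X_b$.
\end{lemma}

\begin{proof}
The matrix $X_b$ always solves \eqref{eq:block}, so the assertion is an open condition, and one point suffices. After renumbering the blocks and the coordinates, we may assume that $b=1$. Put $s=m-e_1-1$. Starting at $1$, lay out consecutive intervals $J_1,\dots,J_s$ of length $t_1$, followed by $J_{s+1},\dots,J_{m-1}$ of length $n$, and intersect them with $[q]$. They cover $[q]$ by (A2). Since $st_1\ge4(m/3-1)\ge m$, we have $Q_1\subseteq J_1\cup\dots\cup J_s$.

Define the $X_b$ and $Y_1,\dots,Y_{m-1}$ by the recipe. Let $Y_m$ have new generic rows $y'_c$ for $c\in Q_1$, and zero rows otherwise. For pieces $\pi\subseteq Q_1$, put
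\[
f'_\pi=\sum_{c\in\pi}x_cy'_c,\qquad f'=\sum_{\pi\subseteq Q_1}f'_\pi=X_1Y_m.
\]
Let $F$ be the span of $f'$ and all $f_\pi$. There are fewer than $h$ pieces, so $\dim F\le h$. Let $\Lambda_1$ be spanned by the unit vectors with indices $s+1,\dots,m-1$. Since $X_bY_m=0$ for $b\ge2$, we may choose $\kappa$ and the other $\Lambda_b$ as in the recipe, and we obtain a point of $\cP$.

For $i\le s$, let $T_i=U_1\otimes W_i$. Then $\dim T_i\le d_1t_1\le k$. We claim that
\begin{equation}\label{eq:Ti}
T_i\cap F=\bbC\,X_1Y_i.
\end{equation}
It suffices to show that $f'$ and the $f_\pi$ with $\pi\ne Q_1\cap J_i$ are linearly independent modulo $T_i$. We begin with $f'$ and the pieces contained in $Q_1\cup J_i$. Suppose that $\alpha'f'+\sum\alpha_\pi f_\pi\in T_i$, where the sum is over these pieces and the coefficient of $Q_1\cap J_i$ is zero. Reduce modulo $U_1\otimes\bbC^n$. The $y_c$ with $c\in J_i$ are independent, and $x_c\notin U_1$ for $c\notin Q_1$ because $d_1<m$. Hence $\alpha_\pi=0$ for $\pi\subseteq J_i\setminus Q_1$. The $x_c$ with $c\in Q_1$ are a basis of $U_1$, so what remains is
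\[
\alpha'y'_c+\alpha_\pi y_c\in W_i\qquad\text{for }c\in\pi\subseteq Q_1.
\]
As $\dim W_i\le n-6$, this forces $\alpha'=0$, and then $\alpha_\pi=0$ for $\pi\subseteq Q_1\setminus J_i$.

Now add the remaining pieces one at a time. For such a piece $\pi$, the vectors $x_c,y_c$ with $c\in\pi$ occur neither in $T_i$ nor in any other generator of $F$, and $f_\pi$ can be specialized to any matrix of rank one. The span of $T_i$ and the earlier generators has dimension at most $k+h<N$. So a generic $f_\pi$ lies outside this span, and \eqref{eq:Ti} follows.

The matrices $f_\pi$ and $f'_\pi$ with $\pi\subseteq Q_1$ are linearly independent, again because the $x_c$ with $c\in Q_1$ are. Adding the other $f_\pi$ one at a time preserves independence, as above. Therefore the span $T'$ of the $f'_\pi$ satisfies
\begin{equation}\label{eq:Tprime}
T'\cap F=\bbC f',\qquad\dim T'\le d_1\le k.
\end{equation}

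Let $Z$ have columns in $U_1$ and satisfy \eqref{eq:block}. For $s<i<m$ we have $ZY_i=0$, so the columns of $Z$ indexed by $J_i$ vanish. For $i\le s$ we have $ZY_i\in T_i\cap\ker\kappa$. By \eqref{eq:generic} and \eqref{eq:Ti}, there is a scalar $\alpha_i$ with $ZY_i=\alpha_iX_1Y_i$. This means that $Z$ and $\alpha_iX_1$ agree on the columns indexed by $J_i$. Finally,
\[
ZY_m=\sum_{i\,:\,Q_1\cap J_i\ne\emptyset}\alpha_if'_{Q_1\cap J_i}
\]
lies in $T'\cap\ker\kappa$, which equals $\bbC f'$ by \eqref{eq:generic} and \eqref{eq:Tprime}. So the $\alpha_i$ in this sum are equal, and $Z$ is a multiple of $X_1$.
\end{proof}

The next lemma provides the last factor $X_n$, which ties the blocks together.

\begin{lemma}\label{lem:link}
At a generic point of $\cP$, the matrix $Y$ has rank $q$, the map $\Phi_{\kappa,Y}$ is surjective, and there is $X_n\in\ker\Phi_{\kappa,Y}$ such that
\[
X_n\sum_{b=1}^{n-1}\alpha_b\Pi_b\in\ker\Phi_{\kappa,Y}\qquad\text{only if}\qquad\alpha_1=\dots=\alpha_{n-1}.
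\]
\end{lemma}

\begin{proof}
The first two conditions are open. Where they hold, the kernels of $\Phi_{\kappa,Y}$ form a vector bundle. The suitable $X_n$ form an open subset of this bundle, and its image in $\cP$ is open. So again one point suffices.

Cut $[q]$ after each of the elements $\lfloor iq/m\rfloor$ with $0<i<m$. If such an element is the last one of some $Q_b$, move that cut one place to the right. The resulting intervals $J_1,\dots,J_m$ satisfy
\[
4\le\lfloor q/m\rfloor-1\le|J_i|\le\lceil q/m\rceil+1\le n
\]
by \eqref{eq:consequences}. No cut separates two consecutive blocks, so $Q_b$ and $Q_{b+1}$ always meet a common $J_i$. We also have $|J_i|\le k$. In case (ii) of (A3) this holds because $k\ge n$. In case (i), condition (A2) gives $t_b\ge\lceil q/m\rceil$ and $k\ge6t_b$.

Define the $X_b$ with $b<n$ and the $Y_i$ by the recipe. Then $Y$ has rank $q$. Let $X_n$ have generic columns $z_c$, and put
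\[
g_\pi=\sum_{c\in\pi}z_cy_c,\qquad g_i=\sum_{\pi\subseteq J_i}g_\pi=X_nY_i.
\]
Let $F$ be the span of all $f_\pi$ and $g_1,\dots,g_m$. Then $\dim F\le2h$, and the recipe gives a point of $\cP$ with $X_n\in\ker\Phi_{\kappa,Y}$.

As $Z$ varies, $(ZY_1,\dots,ZY_m)$ ranges over the product of the spaces $\bbC^m\otimes W_i$. Each of them has dimension $m|J_i|\ge q-2m\ge k+2h$. By \eqref{eq:generic}, the map $\Phi_{\kappa,Y}$ is surjective.

We claim that all the matrices $f_\pi$ and $g_\pi$ are linearly independent. Different pieces involve disjoint sets of variables, so we may add the pairs $(f_\pi,g_\pi)$ one at a time. The span $L$ of the earlier pairs has codimension at least $N-2h>n$. Since $M$ is a sum of $n$ spaces of the form $\bbC^m\otimes\bbC y$, one of these has an image of dimension at least two in $M/L$. So there are $x,z,y$ such that $xy$ and $zy$ are independent modulo $L$. The pair $(f_\pi,g_\pi)$ specializes to $(xy,zy)$, and the claim follows.

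Let $T'_i$ be the span of the $g_\pi$ with $\pi\subseteq J_i$. It has dimension at most $|J_i|\le k$, so $T'_i\cap\ker\kappa=T'_i\cap F=\bbC g_i$. Suppose that $X_n\sum_b\alpha_b\Pi_b\in\ker\Phi_{\kappa,Y}$. Then for each $i$,
\[
\sum_{b\,:\,Q_b\cap J_i\ne\emptyset}\alpha_bg_{Q_b\cap J_i}\in\bbC g_i.
\]
Thus $\alpha_b$ is constant on the blocks which meet $J_i$. It follows that $\alpha_b=\alpha_{b+1}$ for all $b<n-1$.
\end{proof}

To use the relations $\Lambda_b$, we need a matrix whose rank is exactly $p$.

\begin{lemma}\label{lem:rank}
In case \textup{(ii)} of \textup{(A3)}, the products $X_bY_i$ span $\ker\kappa$ at a generic point of $\cP$.
\end{lemma}

\begin{proof}
The condition is open, since $\ker\kappa$ always has dimension $p$ and contains the products. Let $\cP_0$ be the irreducible variety defined like $\cP$, but without $\kappa$ and the conditions which involve it. On $\cP_0$, the span $E_b$ of $X_bY_1,\dots,X_bY_m$ can be any subspace of $U_b\otimes\bbC^n$ of dimension at most $m-e_b$, independently for each $b$. Note that $\sum_b(m-e_b)=p$. With $E=\sum_bE_b$, the conditions
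\begin{equation}\label{eq:rank}
\dim E=p,\qquad E+U_b\otimes\bbC^n=M
\end{equation}
are therefore open on $\cP_0$.

We show that they can be met for any given $b$. List the $N$ matrix units of $M$ row by row. Starting from the beginning of the list, assign to each index $b'$ a run of $m-e_{b'}$ consecutive units, with $b$ served last, and let $E_{b'}$ be their span. The final $k$ units are left over. Any $k+m$ consecutive units lie in at most $(k+m)/n+2$ rows, and this number is at most $d_{b'}$ for every $b'$ by (A1). So we can choose coordinate subspaces $U_{b'}$ with $E_{b'}\subseteq U_{b'}\otimes\bbC^n$, in such a way that $U_b\otimes\bbC^n$ also contains the units left over. Then \eqref{eq:rank} holds for $b$.

A generic point of $\cP_0$ thus satisfies \eqref{eq:rank} for all $b$. Together with any $\kappa$ with kernel $E$, it is the required point of $\cP$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:admissible}]
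Choose a generic point of $\cP$ and a matrix $X_n$ as in Lemma \ref{lem:link}. Suppose that $G\in\bbC^{q\times q}$ satisfies
\begin{align}
\kappa(X_bGY_i)&=0&&\text{for }b\in[n],\ i\in[m],\label{eq:G1}\\
\textstyle\sum_i\lambda_iX_bGY_i&=0&&\text{for }b\in[n-1],\ \lambda\in\Lambda_b.\label{eq:G2}
\end{align}
For $b<n$, Lemma \ref{lem:block} gives $X_bG=\alpha_bX_b$. The columns of $X_b$ indexed by $Q_b$ are independent, so $\Pi_bG=\alpha_b\Pi_b$. Hence $G=\sum_b\alpha_b\Pi_b$. By \eqref{eq:G1} for $b=n$ and Lemma \ref{lem:link}, the matrix $G$ is scalar.

In case (ii) of (A3), define $\rho$ by $\rho_{bi}=X_bY_i$. Both $X$ and $Y$ have rank $q$. By Lemmas \ref{lem:link} and \ref{lem:rank}, we have $\rho\in\cS^\circ$, with presentation $(\kappa,X,Y)$. By Lemma \ref{lem:G}, every element of $V(\rho)$ comes from a solution of \eqref{eq:G1} and \eqref{eq:G2}. So $\rho$ is rigid.

In case (i), the equations \eqref{eq:G2} are empty. Consider all triples $(\kappa,X,Y)$ such that $\Phi_{\kappa,Y}$ is surjective and $X_1,\dots,X_n\in\ker\Phi_{\kappa,Y}$. They form a vector bundle over an open subset of an affine space, hence an irreducible variety. We have just shown that the open subset on which \eqref{eq:G1} has only scalar solutions is nonempty. The presentations of matrices in $\cS^\circ$ form another open subset, which is nonempty by Lemma \ref{lem:base}. A point in both subsets presents a rigid matrix in $\cS^\circ$, by Lemma \ref{lem:G}.

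In both cases, Proposition \ref{prop:transfer} completes the proof.
\end{proof}

\section{Admissible Pairs Near the Arc}\label{sec:count}

In this section we show that all pairs in a band just inside the arc \eqref{eq:circle} are admissible. By Proposition \ref{prop:admissible}, these pairs are realized by states with full local ranks.

\begin{proposition}\label{prop:band}
There is a positive integer $C_0$ with the following property. If $q\le p$ are positive integers and $\delta=N-\sqrt{p^2+q^2}$ satisfies
\[
C_0h\le\delta\le q/100,
\]
then $(p,q)$ is admissible.
\end{proposition}

\begin{proof}
All implied constants below are absolute. They do not depend on $C_0$, which we take sufficiently large. From $N>C_0h$ we get $m,n>C_0$. We also have $k\ge\delta\ge C_0h$ and $q\ge100C_0h$. Moreover,
\[
q\le N/\sqrt2,\qquad k=\delta+\frac{q^2}{p+\sqrt{p^2+q^2}}\le\frac q{100}+\frac q{1+\sqrt2}\le0.425\,q.
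\]
Put
\[
u=\frac{q+k}2,\qquad v=\frac{q-k}2,\qquad w=N-u=p-v,\qquad\Delta=\frac{N^2-p^2-q^2}2.
\]
Then
\[
v\ge0.28\,q,\qquad\frac ku\le0.6,\qquad w-v=N-q\ge0.29N,\qquad\frac vw\le0.71,\qquad\frac{\delta N}2\le\Delta\le\delta N.
\]
Expanding the definitions gives
\begin{equation}\label{eq:identities}
pk-2uv=\Delta,\qquad kw-vq=\Delta,\qquad vN-kw=v(N-q)-\Delta.
\end{equation}

We use $r=\lceil u/m\rceil$ \emph{wide} blocks and $r'=n-1-r$ \emph{narrow} blocks. Since $rm=u+O(m)$ and $r'm=w+O(m)$, both numbers are positive.
\begin{itemize}
\item For the wide blocks, set $d_b=m-1$ and $t_b=\lfloor k/m\rfloor$. Choose the $e_b$ as equal as possible with sum $k-m$.
\item For the narrow blocks, set $e_b=0$ and $t_b=\lceil q/(m-1)\rceil$. Choose the $d_b$ as equal as possible with sum $q-r(m-1)=v+O(h)$.
\end{itemize}
Then $\sum_bd_b=q$, all $t_b$ are at least $4$, all $e_b$ are nonnegative, and (ii) of (A3) holds. We check the remaining inequalities for each kind of block.

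For a narrow block, the last inequality of (A2) holds by the choice of $t_b$. We have
\[
d_bn=\frac{vN}w+O(h),\qquad t_bm=q+O(h).
\]
The third identity in \eqref{eq:identities} gives $vN-kw\ge(0.28\cdot0.29-0.01)qN\ge0.07qN$. Therefore
\[
k+0.07\,q\le\frac{vN}w\le0.71N.
\]
For large $C_0$ this implies $k+6h\le d_bn\le N-n$, as required by (A1). By the second identity,
\[
d_bt_b=\frac{(d_bn)(t_bm)}N=\frac{vq}w+O(h)=k-\frac\Delta w+O(h)\le k-\frac\delta2+O(h)\le k.
\]

For a wide block, $d_bt_b\le k$ holds by the choice of $t_b$, and $d_bn=N-n\ge k+6h$ because $k\le0.31N$. Since $k\le u\le N$, we have
\[
e_bn=\frac{(k-m)N}{rm}+O(n)=\bigl(k+O(h)\bigr)\frac Nu.
\]
In particular, $e_b/m\le0.6+O(h/u)\le2/3$. Finally, using $t_b\ge k/m-1$ and the first identity in \eqref{eq:identities},
\begin{align*}
e_bn+(m-e_b-1)t_b&\ge k+e_bn\,\frac pN-h=k+\frac{pk+O(hN)}u\\
&=k+2v+\frac{\Delta+O(hN)}u\ge q.
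\end{align*}
The last step uses $k+2v=q$ and $\Delta\ge C_0hN/2$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:maxrank}}\label{sec:proof}

In this section we deduce the two theorems. A pair far inside the arc lies near the arc of a smaller system, and we realize it there. Note that an extreme PPT state on a coordinate subspace $\bbC^{m'}\otimes\bbC^{n'}\subseteq\bbC^m\otimes\bbC^n$ remains extreme in the larger system, with the same birank. Indeed, every state in a convex decomposition of it is supported on the same subspace.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $C=600(C_0+1)$. The hypotheses imply $m>C$ and $p\ge C^2$. For a pair $m'\le n'$, write
\[
N'=m'n',\qquad h'=m'+n',\qquad\delta'=N'-\sqrt{p^2+q^2}.
\]
Start from $(m',n')=(m,n)$, where $\delta'\ge C_0h'$. In one step, we decrease $n'$ by one if $n'>m'$, and we decrease $m'$ by one otherwise. We stop as soon as the next step would violate the inequality $\delta'\ge C_0h'$. One step lowers $\delta'$ by at most $n'$, so the final pair satisfies
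\[
C_0h'\le\delta'\le(C_0+1)h'.
\]
By construction, either $m'=m$ or $n'\le m'+1$.

We have $m'\ge4(C_0+1)$. Otherwise $m'<m$, so that $n'\le4(C_0+1)$ and $p\le N'<C^2$, a contradiction. It follows that $\delta'\le2(C_0+1)n'\le N'/2$, and hence $N'\le2\sqrt{p^2+q^2}\le3p$. If $m'=m$, then $h'\le2n'\le6p/m$. If $n'\le m'+1$, then $h'\le3m'\le3\sqrt{3p}\le6\sqrt p$. In both cases,
\[
q\ge Ch'/6=100(C_0+1)h'\ge100\,\delta'.
\]
By Propositions \ref{prop:band} and \ref{prop:admissible}, there is an extreme PPT state of birank $(p,q)$ on $\bbC^{m'}\otimes\bbC^{n'}$, and therefore on $\bbC^m\otimes\bbC^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:maxrank}]
For the upper bound, set
\[
q=8h,\qquad d=\Bigl\lceil\frac q{n-1}\Bigr\rceil,\qquad t=\Bigl\lceil\frac q{m-1}\Bigr\rceil,\qquad k=dt.
\]
Since $m,n\ge200$, we have $d\le9.1h/n\le m-1$ and $8\le t\le9.1h/m$. Hence $k\le83h^2/N\le h$. Take $e_b=0$ and $t_b=t$ for all $b$, and choose the $d_b$ as equal as possible with sum $q$. Then $d_b\le d$ and $d_bn\ge q-n\ge7h\ge k+6h$. So $(N-k,q)$ is admissible, and Proposition \ref{prop:admissible} gives $k_{\min}\le k\le83h^2/N$.

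For the lower bound, we may assume that $m\le n$. Consider an extreme PPT state of birank $(p,q)$, and put $k=N-p$. If $k>N/2$, then $k\ge h^2/(48N)$ because $h\le N$. Otherwise $p/m\ge n/2\ge h/4$. The inequalities \eqref{eq:circle} and \eqref{eq:local} hold whichever of $p$ and $q$ is larger, and they give
\[
2Nk+1\ge N^2-p^2+1\ge q^2\ge h^2/16.
\]
So $k\ge1$, and then $3Nk\ge h^2/16$.
\end{proof}

\end{document}
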